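\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\VT}{\mathrm{VT}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}

\begin{document}

\title{A Short Proof for Binary Codes Correcting Two Edits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edit inserts, deletes, or substitutes one symbol. Sun and Ge proved that a few VT syndromes of a binary sequence and of its differential sequence, together with some local constraints, define a two-edit correcting code with $6\log n+O(\log\log n)$ redundant bits. This paper gives a short, self-contained proof of their theorem, which handles all types of edits together and uses only some of the constraints. The main observation is that one edit decreases the number of occurrences of at most one of the patterns $00$, $01$, $11$. It follows that two confusable codewords contain one of these patterns at exactly the same positions, and this confines their differences to a short interval. The same approach also gives a two-edit correcting code, again defined by VT syndromes and a balance constraint, with $4\log n+O(\log\log n)$ redundant bits.
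\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} stored in DNA is exposed to insertions, deletions, and substitutions at the same time \cite{Heckel}, so one wants codes that correct any mixture of these errors. Levenshtein \cite{Lev} showed that one Varshamov--Tenengolts (VT) syndrome corrects a single edit with $\log n+O(1)$ redundant bits. For two edits, a greedy search gives $4\log n+O(1)$ redundant bits, but it gives no usable description of the code. The problem considered here is to correct two edits by congruences that can be written down in closed form.

Sun and Ge \cite[Theorem 5]{SG24} gave such a code with $6\log n+O(\log\log n)$ redundant bits. They reduce two-edit correction to three separate problems: two deletions, two substitutions, and one deletion with one substitution. The first and third are solved by long case analyses over the order of the errors and their effect on the differential sequence, and each also needs an auxiliary code for errors in a short interval. Pi and Zhang \cite{PZ} obtained $6\log n+8$ redundant bits with a different set of syndromes. Their proof treats the same three problems, using a lemma that moves nearby errors apart and then a classification of the error patterns. Related codes for deletions and substitutions were later derived in \cite{SG25} by a partitioning technique.

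Recent work reaches smaller redundancy by other means. For every fixed $t$, polynomial-time $t$-edit correcting codes are known with $2t\log n+O(\log\log n)$ \cite{BWHV,XC} and $2t\log n+O(1)$ \cite{GSY} redundant bits, and $(2t-1)\log n+O(\log\log n)$ bits suffice existentially for $t\ge2$ \cite{EnGad}. These codes select hash functions or codewords by searching over confusable sequences, or by a random choice. They do not tell us whether a given set of VT syndromes corrects two edits, so they do not imply the theorem of \cite{SG24}.

This paper proves that theorem for the original code and the original moduli. The proof applies one elementary fact three times: a nonzero function with $r$ vanishing moments changes sign at least $r$ times. Suppose that two codewords are four edits apart.
\begin{itemize}
\item Applied to the counts of ones in their prefixes, the fact leaves only two arrangements of the edits. In both, the codewords stay shifted against each other from the first edit to the last.
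\item One of the patterns $00$, $01$, $11$ loses no occurrences under the first two edits. Applied to the counts of this pattern, the fact shows that it occurs at the same positions in both codewords. Because of the shift, the edits must then lie in a short interval.
\item Applied to the counts of transitions, the fact shows that one more syndrome, with a small modulus, separates the codewords.
\end{itemize}
The proof does not reduce to separate error types and uses no auxiliary code. Its only external ingredient is Hoeffding's inequality, which is needed just to count codewords.

Several of these ideas have earlier sources. The fact about sign changes is classical. It was brought to deletion codes by Sima, Raviv, and Bruck \cite{SRB,SB}, and \cite{SRB} also applies syndromes to the indicator sequences of $01$ and $10$. The first step unifies reductions known for two deletions \cite{SG23} and for one deletion with one substitution \cite{SCN}. Counting the sign changes of the transition counts is the method of Pi and Zhang \cite{PZ}; in the two arrangements that we need, it becomes a parity argument. Looking for a pattern that the errors spare goes back to \cite{BGZ,GS}. Locating the errors first and finishing with small moduli is the strategy of Guruswami and H{\aa}stad \cite{GH} and of \cite{SG24}. The new ingredient is the second step, which replaces the case analyses of \cite{SG24} by the pigeonhole principle.

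We also show that a change of syndromes lowers the redundancy to $4\log n+O(\log\log n)$. One code then attains the bounds that \cite{SG24} proves separately for two deletions, for one deletion with one substitution, and for list decoding two edits. This does not improve on the redundancy of \cite{GSY}, and we do not give an efficient encoder. However, we know of no earlier two-edit correcting code defined by closed-form syndromes whose leading coefficient is below $6$.

Section \ref{sec:pre} collects the notation and tools. Section \ref{sec:main} proves the theorem of Sun and Ge. Section \ref{sec:four}, which is not needed for that proof, gives the code with smaller redundancy, and Section \ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Let $\Sigma=\{0,1\}$ and $n\ge2$. Logarithms have base $2$, and $[i,j]$ is the set of integers from $i$ to $j$. For $\bx\in\Sigma^n$ we put $x_0=x_{n+1}=0$ and write $\bx_{[i,j]}=x_i\cdots x_j$. A \emph{substring} is a consecutive subsequence, and $N_w(\bz)$ is the number of occurrences of $w$ as a substring of $\bz$.

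\subsection{Error Models and Codes}

A code $\mathcal C\subseteq\Sigma^n$ is a \emph{two-edit correcting code} if no sequence can be reached from two distinct codewords by at most two edits each. Edits are reversible, so it suffices to show that no codeword can be turned into another by at most four edits. The \emph{redundancy} of $\mathcal C$ is $n-\log|\mathcal C|$.

\subsection{Useful Tools}

\subsubsection{VT Syndromes and Sign Changes}

For $\bff\in\Sigma^N$, let
\[
\VT^{(0)}(\bff)=\sum_{i=1}^N f_i,\qquad
\VT^{(k)}(\bff)=\sum_{i=1}^N\Big(\sum_{j=1}^i j^{k-1}\Big)f_i\quad(k\ge1).
\]
The \emph{prefix difference} of $\bff,\bg\in\Sigma^N$ is the function $D(m)=\sum_{1\le i\le\min(m,N)}(g_i-f_i)$ on $\mathbb Z$.

A function $D$ on $\mathbb Z$ has \emph{$r$ vanishing moments} if it has finite support and $\sum_m p(m)D(m)=0$ for every polynomial $p$ of degree less than $r$. This property is preserved by translations and linear combinations. A set of numbers is \emph{one-signed} if it does not contain both a positive and a negative number. We say that $D$ has \emph{at most $r-1$ sign changes} if $\mathbb Z$ can be cut into at most $r$ intervals on each of which the values of $D$ are one-signed.

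\begin{lemma}[cf. \cite{SRB,SB,PZ}]\label{lem:sign}
If $D$ has $r$ vanishing moments and at most $r-1$ sign changes, then $D=0$.
\end{lemma}

\begin{IEEEproof}
Merge neighboring intervals until their signs alternate, and let $p$ have a simple root at the half-integer between each two of them and no other root. Then $\deg p<r$, and the numbers $p(m)D(m)$ are one-signed with sum zero. Since $p$ has no integer root, $D=0$.
\end{IEEEproof}

\begin{lemma}\label{lem:mom}
Suppose that $\bff,\bg\in\Sigma^N$ agree outside at most $W$ consecutive positions and that their prefix difference satisfies $|D|\le M$. If, for each $k\in[0,r]$, $\VT^{(k)}(\bff)$ and $\VT^{(k)}(\bg)$ are congruent modulo an integer larger than $MW^k$, then $D$ has $r$ vanishing moments.
\end{lemma}

\begin{IEEEproof}
The case $k=0$ gives $D(N)=0$, so $D$ vanishes outside some interval $[h,h+W-1]$. For $k\ge1$, summation by parts gives
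\begin{equation}\label{eq:abel}
\VT^{(k)}(\bff)-\VT^{(k)}(\bg)=\sum_m(m+1)^{k-1}D(m).
\end{equation}
If $D$ has $k-1$ vanishing moments, then $m+1$ may be replaced by $m-h$ in this sum. The sum is therefore at most $MW^k$ in absolute value, and the congruence makes it zero. Induction on $k$ finishes the proof.
\end{IEEEproof}

\subsubsection{Differential Sequences and Patterns}

The \emph{differential sequence} $\psi(\bx)\in\Sigma^{n+1}$ has entries $\psi(\bx)_i=x_{i-1}\oplus x_i$, and it determines $\bx$. Its ones mark the \emph{transitions} of $0\bx0$, that is, the occurrences of $01$ and $10$. For $w\in\Sigma^2$, let $\mathbf 1_w(\bx)\in\Sigma^{n+1}$ have a one at position $i$ exactly when $x_{i-1}x_i=w$. We call $00$, $01$, and $11$ the \emph{three patterns}. Their indicators satisfy
\begin{equation}\label{eq:ind}
\begin{aligned}
2\cdot\mathbf 1_{00}(\bx)_i&=2-x_i-x_{i-1}-\psi(\bx)_i,\\
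2\cdot\mathbf 1_{01}(\bx)_i&=x_i-x_{i-1}+\psi(\bx)_i,\\
2\cdot\mathbf 1_{11}(\bx)_i&=x_i+x_{i-1}-\psi(\bx)_i.
\end{aligned}
\end{equation}

\begin{observation}\label{obs:three}
An edit with a symbol on each side of it decreases at most one of $N_{00}$, $N_{01}$, $N_{11}$.
\end{observation}

\begin{IEEEproof}
If the two neighboring symbols are $a$ and $b$, the edit replaces one of the substrings $ab$, $a0b$, $a1b$ by another. The old substring contains two different patterns only if it is $001$ or $011$. In that case the new substring begins with $0$ and ends with $1$, so $N_{01}$ does not decrease.
\end{IEEEproof}

\subsubsection{Strong-Locally-Balanced Sequences}

A sequence is \emph{strong-$(\ell,\epsilon)$-locally-balanced} if every substring of length $L\ge\ell$ has between $(\frac12-\epsilon)L$ and $(\frac12+\epsilon)L$ ones. Hoeffding's inequality \cite{Hoef} states that a sum of $L$ independent $\{0,1\}$-valued random variables differs from its mean by at least $\lambda$ with probability at most $2e^{-2\lambda^2/L}$.

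\begin{lemma}\label{lem:bal}
Let $\epsilon=\frac1{18}$ and $\ell=\lceil1296\log n\rceil$, and let $\mathcal S$ be the set of $\bx\in\Sigma^n$ such that $\bx$ and $\psi(\bx)$ are both strong-$(\ell,\epsilon)$-locally-balanced. Then $|\mathcal S|\ge2^{n-1}$. Moreover, if $\bx\in\mathcal S$, then every substring of $\bx$ longer than $\ell$ contains all three patterns.
\end{lemma}

\begin{IEEEproof}
For uniform $\bx$, the sequence $\psi(\bx)$ is uniform on the even-weight half of $\Sigma^{n+1}$. So each of the at most $(n+1)(n+2)$ substrings to be tested fails with probability at most $4e^{-2\epsilon^2\ell}\le4n^{-8}$. These probabilities sum to less than $\frac12$.

A substring of $\bx\in\mathcal S$ of length $L>\ell$ has at least $\frac49L$ copies of each symbol, and between $\frac49(L-1)$ and $\frac59(L-1)$ transitions. If it avoided $01$, it would have at most one transition. If it avoided $00$ or $11$, it would have at least $\frac89L-2$. Both are impossible for $L\ge5$.
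\end{IEEEproof}

\section{Codes for Correcting Two Edits}\label{sec:main}

Cut $\bx$ into consecutive blocks $\bx^{(1)},\bx^{(2)},\ldots$ of length $P$. The last block may be shorter, and all later blocks are empty.

\begin{theorem}\label{thm:main}
Let $\ell$ and $\mathcal S$ be as in Lemma \ref{lem:bal}, and let $P\ge3\ell+3$ be an integer. For fixed integers $a_k,b_k,c,c'$, let $\mathcal C$ consist of all $\bx\in\Sigma^n$ such that
\begin{enumerate}
\item[(C1)] $\bx\in\mathcal S$;
\item[(C2)] $\VT^{(k)}(\bx)\equiv a_k\pmod{4n^k+1}$ for $k\in\{0,1,2\}$;
\item[(C3)] $\VT^{(k)}(\psi(\bx))\equiv b_k\pmod{6(n+1)^k+1}$ for $k\in\{0,1,2\}$;
\item[(C4)] $\sum_{i\ge1}\VT^{(3)}(\bx^{(2i-1)}\bx^{(2i)})\equiv c$ and $\sum_{i\ge1}\VT^{(3)}(\bx^{(2i)}\bx^{(2i+1)})\equiv c'\pmod{24P^3}$.
\end{enumerate}
Then $\mathcal C$ is a two-edit correcting code. If $P=O(\log n)$, then some choice of the residues gives redundancy at most $6\log n+6\log\log n+O(1)$.
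\end{theorem}

\begin{corollary}[Theorem 5 of \cite{SG24}]
The code $\mathcal C_{2E}$ of Sun and Ge is a two-edit correcting code, and its redundancy is at most $6\log n+O(\log\log n)$ for a suitable choice of its parameters.
\end{corollary}

\begin{IEEEproof}
That code is defined by (C1)--(C4) with $P=6(\ell+3)$, together with fourteen further congruences whose moduli are $O(P^3)$. It is therefore a subcode of $\mathcal C$. For some choice of their residues, the further congruences cost only $O(\log\log n)$ bits.
\end{IEEEproof}

To prove Theorem \ref{thm:main}, suppose that $\bx\ne\by$ are codewords and that at most four edits turn $\bx$ into $\by$. Aligning the symbols that no edit touches, we can write
\[
0\bx0=\bu_0\,\sigma_1\,\bu_1\,\sigma_2\,\bu_2\,\sigma_3\,\bu_3\,\sigma_4\,\bu_4,\qquad
0\by0=\bu_0\,\tau_1\,\bu_1\,\tau_2\,\bu_2\,\tau_3\,\bu_3\,\tau_4\,\bu_4,
\]
where each $\sigma_k$ and $\tau_k$ is a symbol or is empty, and $\bu_0,\bu_4$ are nonempty. The $k$-th edit replaces $\sigma_k$ by $\tau_k$. It is \emph{void} if $\sigma_k=\tau_k$.

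Let $[p_k+1,q_k]$ be the positions of $\bu_k$ in $\by_{[0,n+1]}$, with $p_k=q_k$ if $\bu_k$ is empty. Its positions in $\bx_{[0,n+1]}$ are larger by the \emph{shift} $s_k=\sum_{h\le k}(|\sigma_h|-|\tau_h|)$. Thus $s_0=s_4=0$ and $|s_k-s_{k-1}|\le1$. Let $\bz_k$ be the result of applying the first $k$ edits to $0\bx0$, and let $\kappa_k(w)=N_w(\bz_k)-N_w(0\bx0)$. Then
\begin{equation}\label{eq:cut}
\bz_k=\by_{[0,i]}\,\bx_{[i+s_k+1,n+1]}\qquad\text{for every }i\in[p_k,q_k].
\end{equation}
Finally, let $A$ be the prefix difference of $\bx,\by$, let $B$ be that of $\psi(\bx),\psi(\by)$, and let $D_w$ be that of $\mathbf 1_w(\bx),\mathbf 1_w(\by)$. Since $\bx\ne\by$, neither $A$ nor $B$ is zero.

\subsection{Claims}

\subsubsection{The Sequences Themselves}

The first claim uses only (C2).

\begin{claim}\label{cla:shape}
We have $|A|\le4$, and $A$ has two vanishing moments. After interchanging $\bx$ and $\by$ if necessary, one of the following holds.
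\begin{enumerate}
\item[(S)] The edits are, from left to right, a deletion, two substitutions, and an insertion. The shifts are $(s_1,s_2,s_3)=(1,1,1)$, and $\bu_1,\bu_2,\bu_3$ are nonempty.
\item[(D)] The edits are two deletions followed by two insertions. The shifts are $(s_1,s_2,s_3)=(1,2,1)$, and $\bu_2$ is nonempty.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
Let $I_k$ be the interval with endpoints $\kappa_k(1)$ and $\kappa_k(1)+s_k=-\kappa_k(0)$. Each edit moves each endpoint by at most one. For $i\in[p_k,q_k]$, equation \eqref{eq:cut} gives $\kappa_k(1)=N_1(\by_{[0,i]})-N_1(\bx_{[0,i+s_k]})$, and hence
\begin{equation}\label{eq:A}
A(m)\in I_k\qquad\text{for every $m$ between $i$ and $i+s_k$, inclusive.}
\end{equation}
The intervals $[p_k,q_k]$ cover $[0,n]$ from left to right, so the values of $A$ lie successively in $I_0,\ldots,I_4$. In particular $|A|\le4$. By (C2) and Lemma \ref{lem:mom}, $A$ has two vanishing moments, and $I_0=I_4=\{0\}$. By Lemma \ref{lem:sign}, $A$ has at least two sign changes.

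A set of integers of diameter at most one is one-signed, and this applies to $I_1$ and $I_3$. If $s_1=0$ or $s_2=0$, then one of $I_1,I_2$ is a point and the other has length at most one. Then $I_1\cup I_2$ has diameter at most one, and $A$ has at most one sign change, a contradiction. If $s_3=0$, the same argument applies to $I_2\cup I_3$. So $s_1,s_2,s_3$ are nonzero. They therefore have the same sign, which we may take to be positive. This leaves the shifts $(1,1,1)$ and $(1,2,1)$.

Three edits cannot turn $\bx$ into $\by$, since we could then take the first edit to be void and get $s_1=0$. Hence no edit is void, and the edits are as stated. In (D), $\bu_2$ is nonempty, as otherwise the second and third edits would merge into one. In (S), all of $I_1,I_2,I_3$ are one-signed, so each is needed to produce two sign changes. If $\bu_k$ were empty, then $[p_k,q_k]$ would be the single point $q_{k-1}+s_{k-1}$. There $A$ lies in $I_{k-1}$ by \eqref{eq:A}, so $I_k$ would not be needed.
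\end{IEEEproof}

\begin{claim}\label{cla:formula}
Let $w\in\Sigma^2$, $i\in[p_k+1,q_k]$, and $m\in[i,i+s_k]$. Then
\begin{equation}\label{eq:D}
D_w(m)=\kappa_k(w)+N_w(\by_{[i,m]})+N_w(\bx_{[m,i+s_k]}).
\end{equation}
Moreover, $[0,n+1]$ splits into consecutive, possibly empty, intervals $R_0,\ldots,R_4$ such that every $m\in R_k$ lies in $[i,i+s_k]$ for some $i\in[p_k+1,q_k]$.
\end{claim}

\begin{IEEEproof}
Since $y_i=x_{i+s_k}$, equation \eqref{eq:cut} gives $\kappa_k(w)=N_w(\by_{[0,i]})-N_w(\bx_{[0,i+s_k]})$. Subtracting this from $D_w(m)=N_w(\by_{[0,m]})-N_w(\bx_{[0,m]})$ gives \eqref{eq:D}.

In (S), take $R_k=[p_k+1,q_k+s_k]$. In (D), let $R_0,R_1$ be the positions of $\bu_0,\bu_1$ in $\by$, let $R_2=[p_2+1,q_2+2]$, and let $R_3,R_4$ be the positions of $\bu_3,\bu_4$ in $\bx$. These choices work because the substrings listed in Claim \ref{cla:shape} are nonempty.
\end{IEEEproof}

The last two terms of \eqref{eq:D} together inspect exactly $s_k$ pairs of adjacent symbols.

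\subsubsection{The Differential Sequences}

The next claim uses only (C2) and the case $k=0$ of (C3).

\begin{claim}\label{cla:B}
We have $|B|\le6$, and $B$ has at most two sign changes.
\end{claim}

\begin{IEEEproof}
Let $\beta_k=\kappa_k(01)+\kappa_k(10)$. Every $\bz_k$ begins and ends with $0$, so $\beta_k$ is even, and $|\beta_k-\beta_{k-1}|\le2$. Thus $\beta_4$ is an even number in $[-8,8]$. It is divisible by $7$ by (C3), so $\beta_4=0$ and all $|\beta_k|\le4$.

Since $B=D_{01}+D_{10}$, Claim \ref{cla:formula} gives $\beta_k\le B\le\beta_k+s_k$ on $R_k$. As $\beta_k$ is even and $s_k\le2$, the values of $B$ are one-signed on each of $R_1,R_2,R_3$. They are zero elsewhere.
\end{IEEEproof}

\subsubsection{The Three Patterns}

Summing \eqref{eq:ind} shows that each of the three patterns $w$ satisfies
\begin{equation}\label{eq:comb}
2D_w(m)=\pm A(m)\pm A(m-1)\pm B(m),
\end{equation}
with signs that depend only on $w$.

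\begin{claim}\label{cla:pattern}
One of the three patterns $w$ has $D_w=0$. Moreover, $\bx$ and $\by$ agree outside at most $3\ell+3$ consecutive positions.
\end{claim}

\begin{IEEEproof}
By (C3), Claim \ref{cla:B}, and Lemma \ref{lem:mom}, $B$ has two vanishing moments. So does $A$, and by \eqref{eq:comb} so does $D_w$ for each of the three patterns. In particular $\kappa_4(w)=D_w(n+1)=0$.

By Observation \ref{obs:three}, there is a pattern $w$ such that neither of the first two edits decreases $N_w$. Then $\kappa_1(w),\kappa_2(w)\ge0$, and \eqref{eq:D} gives $D_w\ge0$ on $R_0\cup R_1\cup R_2$. On $R_3$ the values of $D_w$ lie in $\{\kappa_3(w),\kappa_3(w)+1\}$, and on $R_4$ they are zero. So $D_w$ has at most one sign change, and $D_w=0$ by Lemma \ref{lem:sign}.

Taking $m=i$ in \eqref{eq:D} now gives $N_w(\bx_{[i,i+s_k]})=-\kappa_k(w)$ for all $i\in[p_k+1,q_k]$. For $k\in\{1,2\}$ the right side is at most zero, so $\bu_k$ avoids $w$. For $k=3$, the equation says that either every pair of adjacent symbols of $\bu_3$ equals $w$, or none does. Thus each of $\bu_1,\bu_2,\bu_3$ avoids one of the three patterns, and has length at most $\ell$ by Lemma \ref{lem:bal}. At most three other symbols of $\bx$ lie between $\bu_0$ and $\bu_4$.
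\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

By Claim \ref{cla:pattern}, $\bx$ and $\by$ differ only within at most $P$ consecutive positions, and hence only within two consecutive blocks. Let $\bff=\bx^{(j)}\bx^{(j+1)}$ and $\bg=\by^{(j)}\by^{(j+1)}$ be these double blocks. Their prefix difference is a translate of $A$, so by \eqref{eq:abel} their syndromes of orders $0$, $1$, $2$ are equal. In the sum of (C4) that contains this double block, all other terms agree. Hence $\VT^{(3)}(\bff)\equiv\VT^{(3)}(\bg)\pmod{24P^3}$.

Lemma \ref{lem:mom}, with $M=4$ and $W=P$, now shows that $A$ has three vanishing moments. Since $D_w=0$, equation \eqref{eq:comb} shows that $B$ has three vanishing moments as well. But $B$ is nonzero and has at most two sign changes, which contradicts Lemma \ref{lem:sign}. So $\mathcal C$ is a two-edit correcting code.

The congruences split $\mathcal S$ into $O(n^6P^6)$ classes, and $|\mathcal S|\ge2^{n-1}$. The largest class has the stated redundancy. \hfill$\blacksquare$

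\begin{remark}
By Lemma \ref{lem:mom}, (C4) can be replaced by the single congruence $\VT^{(3)}(\bx)\equiv c\pmod{4P^3+1}$. Conditions (C2) and (C3) alone are not enough. The sequences $010100001$ and $100001010$ are related as in (S) and have the same six syndromes.
\end{remark}

\section{Codes with Smaller Redundancy}\label{sec:four}

In Theorem \ref{thm:main}, condition (C3) spends $3\log n$ bits on locating the edits. We now do this with $\log n$ bits. The idea is that (C2) already fixes the relative distances between the edits, in ratios with denominator at most $4$. A pattern of density $\frac18$ then cannot have a vanishing prefix-difference sum. Let $\phi(\bx)\in\Sigma^{n-2}$ have a one at position $i$ exactly when $x_i=x_{i+1}=x_{i+2}=1$.

\begin{theorem}\label{thm:four}
Let $n$ be sufficiently large and let $P=\lceil(\log n)^2\rceil$. For fixed integers $a_k,b_k,c_k$, let $\mathcal C'$ consist of all $\bx\in\Sigma^n$ such that
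\begin{enumerate}
\item[(E1)] for every $h$, each substring of $\bx$ of length $h$ has $\frac h2$ ones, and each substring of $\phi(\bx)$ of length $h$ has $\frac h8$ ones, up to an error of at most $6\sqrt{h\log n}$;
\item[(E2)] $\VT^{(k)}(\bx)\equiv a_k\pmod{4n^k+1}$ for $k\in\{0,1,2\}$;
\item[(E3)] $\VT^{(k)}(\phi(\bx))\equiv b_k\pmod{12n^k+1}$ for $k\in\{0,1\}$;
\item[(E4)] $\VT^{(k)}(\psi(\bx))\equiv c_k\pmod{6P^k+1}$ for $k\in\{0,1,2,3\}$.
\end{enumerate}
Then $\mathcal C'$ is a two-edit correcting code, and some choice of the residues gives redundancy at most $4\log n+12\log\log n+O(1)$.
\end{theorem}

\begin{IEEEproof}
For uniform $\bx$, the entries of $\phi(\bx)$ in one residue class modulo $3$ are independent. Hoeffding's inequality, applied to each class with $\lambda=2\sqrt{h\log n}$, shows that a given substring violates (E1) with probability $O(n^{-8})$. So (E1) holds for all but a fraction $o(1)$ of $\Sigma^n$. There are $O(n^4P^6)$ choices of residues, which gives the redundancy.

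Suppose that two distinct codewords $\bx,\by$ are at most four edits apart, and keep the notation of Section \ref{sec:main}. Claims \ref{cla:shape}--\ref{cla:B} hold by (E2) and the case $k=0$ of (E4). Put $L=|\bu_1|+|\bu_2|+|\bu_3|$. If $L+4\le P$, then $\psi(\bx)$ and $\psi(\by)$ agree outside at most $P$ consecutive positions. Then $B$ has three vanishing moments by (E4) and Lemma \ref{lem:mom}, which contradicts Claim \ref{cla:B} and Lemma \ref{lem:sign}. Hence $L>P-4$, and so $\sqrt{L\log n}=o(L)$. All error terms here and below are uniform in $\bx,\by$ as $n\to\infty$.

We first determine the ratios $t_k=|\bu_k|/L$. On $[p_k,q_k]$ we have $A(m)=\kappa_k(1)+x_{m+1}+\cdots+x_{m+s_k}$. Let $\alpha_k=\kappa_k(1)+s_k/2$ be the midpoint of $I_k$, so that $|\alpha_1|=|\alpha_3|=\frac12$. Let $\alpha$ be the step function on the real unit interval with values $\alpha_1,\alpha_2,\alpha_3$ on consecutive pieces of lengths $t_1,t_2,t_3$. By (E1),
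\[
\sum_{m\le p_1+tL}A(m)=L\int_0^t\alpha(v)\,dv+o(L)\qquad(0\le t\le1).
\]
Since $A$ has two vanishing moments, both the total sum of $A$ and the sum of all its partial sums are zero. Therefore
\begin{equation}\label{eq:int}
\int_0^1\alpha(t)\,dt=o(1),\qquad\int_0^1\big(t-\tfrac12\big)\alpha(t)\,dt=o(1).
\end{equation}
Recall that $A$ has at least two sign changes.
\begin{itemize}
\item In (S), the signs of $\alpha_1,\alpha_2,\alpha_3$ must alternate, and $|\alpha_2-\alpha_1|=1$. So $\alpha_1=-\alpha_2=\alpha_3$, and \eqref{eq:int} reads $t_1-t_2+t_3=o(1)$ and $t_2(t_1-t_3)=o(1)$. Hence $(t_1,t_2,t_3)=(\frac14,\frac12,\frac14)+o(1)$.
\item In (D), $I_2$ contains $I_1$ and $I_3$, so it is not one-signed, and thus $\alpha_2=0$. If $\alpha_1=\alpha_3$, then $t_1+t_3=o(1)$. Otherwise \eqref{eq:int} reads $t_1-t_3=o(1)$ and $t_1(1-t_1)+t_3(1-t_3)=o(1)$, where $t_1+t_3\le1$. In both cases $(t_1,t_2,t_3)=(0,1,0)+o(1)$.
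\end{itemize}

Now let $F$ be the prefix difference of $\phi(\bx),\phi(\by)$. One edit in $\bx$ causes at most three edits in $\phi(\bx)$, and each of these changes the number of ones in the first $m$ positions by at most one. So $|F|\le12$, and (E3) and Lemma \ref{lem:mom} give $\sum_mF(m)=0$.

For $k\in\{1,2,3\}$ and $i\in[p_k+1,q_k-2]$, we have $\phi(\by)_i=\phi(\bx)_{i+s_k}$. Hence there is a bounded integer $\lambda_k$ such that
\[
F(m)=\lambda_k+\phi(\bx)_{m+1}+\cdots+\phi(\bx)_{m+s_k}\qquad\text{for }m\in[p_k,q_k-2].
\]
Outside these three ranges, $F$ is nonzero at only $O(1)$ positions. Summing and using (E1), we obtain
\[
\sum_{k=1}^3t_k\Big(\lambda_k+\frac{s_k}8\Big)=o(1).
\]
The left side is $\frac14(\lambda_1+2\lambda_2+\lambda_3)+\frac18+o(1)$ in (S), and $\lambda_2+\frac14+o(1)$ in (D). In both cases its absolute value is at least $\frac18-o(1)$, a contradiction for large $n$.
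\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We proved the two-edit theorem of Sun and Ge by counting the sign changes of three prefix differences, with a pigeonhole choice among the patterns $00$, $01$, $11$ in place of a classification of errors. The first three claims of the proof also lead to a code defined by VT syndromes with $4\log n+O(\log\log n)$ redundant bits. It would be interesting to know whether closed-form syndromes can reach $2t\log n+o(\log n)$ redundant bits for $t\ge3$ edits, or can approach the existential bound $3\log n+O(\log\log n)$ of \cite{EnGad} for two edits.

\begin{thebibliography}{99}

\bibitem{BGZ}
J.~Brakensiek, V.~Guruswami, and S.~Zbarsky, ``Efficient low-redundancy codes for correcting multiple deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~5, pp.~3403--3410, 2018.

\bibitem{BWHV}
Q.~D.~Bui, S.~Wang, M.~Hagiwara, and V.~K.~Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' \emph{arXiv:2610.15631}, 2026.

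\bibitem{EnGad}
E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' \emph{arXiv:2609.19493}, 2026.

\bibitem{GS}
R.~Gabrys and F.~Sala, ``Codes correcting two deletions,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, pp.~965--974, 2019.

\bibitem{GSY}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' \emph{arXiv:2611.04023}, 2026.

\bibitem{GH}
V.~Guruswami and J.~H{\aa}stad, ``Explicit two-deletion codes with redundancy matching the existential bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~10, pp.~6384--6394, 2021.

\bibitem{Heckel}
R.~Heckel, G.~Mikutis, and R.~N.~Grass, ``A characterization of the DNA data storage channel,'' \emph{Scientific Reports}, vol.~9, Art.~no.~9663, 2019.

\bibitem{Hoef}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol.~58, no.~301, pp.~13--30, 1963.

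\bibitem{Lev}
V.~I.~Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp.~707--710, 1966.

\bibitem{PZ}
Y.~Pi and Z.~Zhang, ``Two-insertion/deletion/substitution correcting codes,'' \emph{arXiv:2401.11231}, 2024.

\bibitem{SB}
J.~Sima and J.~Bruck, ``On optimal $k$-deletion correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~6, pp.~3360--3375, 2021.

\bibitem{SRB}
J.~Sima, N.~Raviv, and J.~Bruck, ``Two deletion correcting codes from indicator vectors,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~4, pp.~2375--2391, 2020.

\bibitem{SCN}
W.~Song, K.~Cai, and T.~T.~Nguyen, ``List-decodable codes for single-deletion single-substitution with list-size two,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2022, pp.~1004--1009.

\bibitem{SG23}
Y.~Sun and G.~Ge, ``Correcting two-deletion with a constant number of reads,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~5, pp.~2969--2982, 2023.

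\bibitem{SG24}
Y.~Sun and G.~Ge, ``Binary codes for correcting two edits,'' \emph{arXiv:2403.11766}, 2024.

\bibitem{SG25}
Y.~Sun and G.~Ge, ``Correcting errors through partitioning and burst-deletion correction,'' \emph{arXiv:2506.07609}, 2025.

\bibitem{XC}
H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,'' \emph{arXiv:2611.16835}, 2026.

\end{thebibliography}

\end{document}
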